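\documentclass[11pt,reqno,oneside]{amsart}
\usepackage{amsmath,amssymb,mathtools,enumerate}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\newcommand{\NS}{\mathrm{NS}}
\newcommand{\Shaf}{\mathrm{Shaf}}
\newcommand{\ess}{\mathrm{ess}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\rO}{\mathrm{O}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Af}{\mathbb{A}_f}
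\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cC}{\mathcal{C}}

\title[The Shafarevich conjecture for hyper-K\"ahler varieties]{A short proof of the unpolarized Shafarevich conjecture for hyper-K\"ahler varieties of a given deformation type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14J42, 14J28, 11G35}
\keywords{Hyper-K\"ahler varieties, Shafarevich conjecture, Kuga--Satake construction, absolute Hodge classes}

\begin{document}

\begin{abstract}
Fu, Li, Takamatsu and Zou proved that the hyper-K\"ahler varieties of a given deformation type over a finitely generated field, with essentially good reduction in codimension one, form finitely many birational classes if $b_2\geq 4$ and finitely many isomorphism classes if $b_2\geq 5$. We give a shorter proof. We attach a Kuga--Satake variety to the whole second cohomology lattice, descend it by Schur's lemma and a choice of sign, and show that it determines the Hodge lattice up to finitely many possibilities. This removes the moduli stacks, the Shimura varieties, the Tate conjecture and the cone conjecture over non-closed fields from the argument.
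\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background}
Fix a number field and finitely many of its places. A theorem of Shafarevich type says that only finitely many varieties of a given kind over this field have good reduction at all other places. The \emph{polarized} theorems assume an ample class of bounded degree. They are due to Faltings \cite{Fal83} for abelian varieties, and to Andr\'e \cite{And96} for K3 surfaces and for hyper-K\"ahler varieties with $b_2>3$ and a very ample polarization.

The \emph{unpolarized} theorems drop this bound. Zarhin \cite{Zar85} did so for abelian varieties, and She \cite{She17} for K3 surfaces. She's method, the uniform Kuga--Satake map, sends the moduli spaces for all degrees to a single Shimura variety; related constructions appear in \cite{Cha16,OS18}. Fu, Li, Takamatsu and Zou \cite{FLTZ} extended the method to higher dimensions. The purpose of this paper is to reprove their main theorem with less machinery.

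\subsection{Finiteness in a deformation class}
Throughout, $R$ is a normal domain, finitely generated over $\ZZ$, whose fraction field $F$ has characteristic zero, and $M$ is a deformation type of complex hyper-K\"ahler manifolds. A hyper-K\"ahler variety $X$ over $F$ is \emph{of type $M$} if $X_\CC$ is so for some embedding $F\hookrightarrow\CC$.

Let $\mathfrak p\subset R$ be a prime of height one. Following \cite{FLTZ}, $X$ has \emph{essentially good reduction} at $\mathfrak p$ if, for some finite unramified extension $K$ of the completion $F_{\mathfrak p}$, the variety $X_K$ is $K$-birational to a hyper-K\"ahler variety which is the generic fiber of a smooth proper algebraic space over $\mathcal O_K$. Let $\Shaf^{\ess}_M(F,R)$ be the set of $F$-isomorphism classes of varieties of type $M$ with this property at every $\mathfrak p$. It contains the set $\Shaf_M(F,R)$ defined by good reduction.

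\begin{theorem}[{Fu--Li--Takamatsu--Zou \cite[Theorem 1.4]{FLTZ}}]\label{thm:main}
If $b_2(M)\neq 3$, the members of $\Shaf^{\ess}_M(F,R)$ fall into finitely many $F$-birational classes. If $b_2(M)\geq 5$, the sets $\Shaf^{\ess}_M(F,R)$ and $\Shaf_M(F,R)$ are finite.
\end{theorem}

\subsection{The method and earlier work}
Our proof has three steps. Each replaces a part of \cite{FLTZ}, and no result of that paper is assumed.

\begin{itemize}
\item \emph{Descent.} We build an abelian variety $A_X$ from all of $\rH^2(X_\CC,\ZZ)$, so no polarization degree enters. The construction is arranged so that the Clifford algebra is, rationally, the full matrix algebra $\End\rH_1(A_X,\QQ)$. Schur's lemma then identifies $A_X$ with its Galois conjugates up to a scalar, and the lattice and the $3$-torsion points fix the scalar (Proposition \ref{prop:descent}). This replaces the moduli stacks, spin level structures, arithmetic period map and unimodular embeddings of \cite[\S\S4--5]{FLTZ}.

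\item \emph{Lattices.} One application of the Borel--Harish-Chandra theorem shows that $A_X$ determines $\rH^2(X_\CC,\ZZ)$, with its form and Hodge structure, up to finitely many possibilities. The Torelli theorem over $\CC$ and a lemma on chambers then give finiteness over $\bar F$. This replaces the Tate conjecture, the second pass through the Kuga--Satake map, the minimal model program and the cone conjecture over non-closed fields \cite{Tak21}, all of which are used in \cite[\S7]{FLTZ}.

\item \emph{Twists.} We keep the cocycle argument of \cite[\S6]{FLTZ}. Comparing volume forms replaces the non-ruledness lemma and the extension of the Matsusaka--Mumford theorem \cite{MM64} to algebraic spaces.
\end{itemize}

The deep results that we quote are stated in Section \ref{subsec:inputs}. Apart from Zarhin's trick, they also underlie the proof in \cite{FLTZ}. Those concerning hyper-K\"ahler varieties are either statements of complex geometry or statements about one variety at a time.

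Several ingredients have precedents. The route to Faltings' theorem through Kuga--Satake varieties is Andr\'e's. Descent by rigidity goes back to Deligne \cite[\S6]{Del72} and Andr\'e \cite[\S8]{And96}, who work with primitive cohomology. The Kuga--Satake torus of the whole of $\rH^2$ is classical \cite[Chapter 4]{Huy16}; see \cite{IZ26} for a recent arithmetic use. Orr, Skorobogatov and Zarhin \cite{OSZ21} use the trace form on $\End\rH_1$ to bound discriminants, and related finiteness arguments for Hodge lattices are in \cite{Huy18,OS18}. Lemma \ref{lem:chambers} is a variant of arguments around the cone conjecture \cite{Ste85,MY15,AV15}, and bounding a polarization by the Picard lattice is a step of \cite{She17,Tak21,FLTZ}. That a volume form singles out the special fiber of a smooth model is familiar from the theory of weight functions \cite{MN15}. Our contribution is the direct descent in Section \ref{sec:KS} and the shortcut through Hodge lattices that it allows.

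\medskip
\noindent{\bf Structure of the paper.}
Section \ref{sec:general} fixes notation and lists the quoted results. Section \ref{sec:lattices} proves two lemmas on lattices. Section \ref{sec:KS} constructs and descends $A_X$. Section \ref{sec:twists} treats twists. Theorem \ref{thm:main} is proved in Section \ref{sec:proof}.

\section{Preliminaries on hyper-K\"ahler varieties}\label{sec:general}

A \emph{hyper-K\"ahler variety} over a field $k$ of characteristic zero is a smooth projective variety, geometrically connected and geometrically simply connected, whose regular $2$-forms are the multiples of one symplectic form. We write $G_k=\Gal(\bar k/k)$, and $\widehat L=L\otimes\widehat\ZZ$ for a $\ZZ$-module $L$. We put $b=b_2(M)$ and assume $b\neq3$, that is, $b\geq4$.

\subsection{Hodge lattices and the Galois action}
A \emph{lattice} is a free $\ZZ$-module of finite rank with a nondegenerate integral symmetric form $(\ ,\ )$; we set $q(x)=(x,x)$. A \emph{Hodge lattice} is a lattice with a Hodge structure of weight zero for which the form is a morphism. We require the Hodge structure to be polarizable, though not necessarily by this form.

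Let $X$ be a hyper-K\"ahler variety of dimension $2n$ over $k\subset\CC$. The Beauville--Bogomolov form makes
\[
H_X\coloneqq\rH^2(X_\CC,\ZZ(1))
\]
a Hodge lattice of signature $(3,b_2-3)$. Its classes of type $(0,0)$ form the lattice $\NS_X=\operatorname{Pic}(X_{\bar k})$, which has signature $(1,*)$ and rank at most $b_2-2$. The invariant part
\[
N_X\coloneqq \NS_X^{G_k}
\]
is primitive in $\NS_X$ and contains an ample class $h$. Comparison with \'etale cohomology gives an action $\rho$ of $G_k$, and so of $\Aut(\CC/k)$, on $\widehat H_X$. It preserves $q$, because the Fujiki relation expresses $q(x)/q(h)$ through the intersection numbers $x^i\cdot h^{2n-i}$ for $i=0,1,2$.

\subsection{Birational maps}\label{subsec:bir}
A birational map of hyper-K\"ahler varieties is an isomorphism in codimension one. We use two consequences.

First, a birational self-map of $X_{\bar k}$ fixing an ample class $h$ acts on the section ring of $h$, so it is biregular. Thus it lies in $\Aut(X_{\bar k},h)$, which is finite since $X$ has no nonzero vector fields.

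Second, $k$-birational hyper-K\"ahler varieties have the same second \'etale cohomology as Galois modules. So if $X/F$ has essentially good reduction at $\mathfrak p$, smooth and proper base change shows that $\rH^2_{\text{\'et}}(X_{\bar F},\ZZ_\ell(1))$ is unramified at $\mathfrak p$ for every prime $\ell\notin\mathfrak p$.

\subsection{Results from the literature}\label{subsec:inputs}

\begin{theorem}[{Hermite--Minkowski, Faltings, Zarhin; see \cite[Chapter VI, \S\S1--2]{FW92}, \cite{Zar85}}]\label{thm:arith}
Fix a positive integer $d$.
\begin{enumerate}[(i)]
\item Only finitely many extensions of $F$ of degree at most $d$ are unramified at all height one primes of $R$.
\item Up to isomorphism, only finitely many abelian varieties of dimension $d$ over $F$ have good reduction at all height one primes of $R$.
\end{enumerate}
\end{theorem}

The next statement combines Andr\'e's theorem that the degree two motive of $X$ is abelian \cite[Theorem 1.5.1]{And96} with Deligne's results on absolute Hodge classes \cite[Proposition 2.9, Theorem 2.11]{Del82}.

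\begin{theorem}[Deligne, Andr\'e]\label{thm:AH}
Let $X$ be a complex hyper-K\"ahler variety with $b_2\geq4$ and $A$ a complex abelian variety. Every morphism of Hodge structures $u\colon\rH^2(X,\QQ(1))\to\End\rH_1(A,\QQ)$ is absolute Hodge. In particular:
\begin{enumerate}[(i)]
\item For $\sigma\in\Aut(\CC)$, the transport of $u\otimes\Af$ by $\sigma$ comes from a morphism of rational Hodge structures $\rH^2({}^\sigma\!X,\QQ(1))\to\End\rH_1({}^\sigma\!A,\QQ)$.
\item Given models of $X$ and $A$ over a finitely generated field $E\subset\CC$, the map $u\otimes\Af$ is equivariant for an open subgroup of $G_E$.
\end{enumerate}
\end{theorem}

\begin{theorem}[{Amerik--Verbitsky \cite{AV15}, \cite[Corollary 1.4]{AV20}}]\label{thm:walls}
If $b\geq5$, there is a constant $B$ with the following property. For every complex hyper-K\"ahler variety $X$ of type $M$ there is a set $\mathcal W\subset\NS_X$ of classes $z$ with $-B\leq q(z)<0$ such that the ample cone is a connected component of
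\[
\{x\in\NS_{X,\RR} : q(x)>0\}\smallsetminus\textstyle\bigcup_{z\in\mathcal W}z^\perp .
\]
\end{theorem}

\begin{theorem}[{Global Torelli; \cite{Ver13}, \cite[Theorem 1.3]{Mar11}}]\label{thm:torelli}
Let $X$ and $Y$ be complex hyper-K\"ahler varieties. The monodromy group of $X$ has finite index in $\rO(H_X)$. If a parallel transport operator $H_X\to H_Y$ preserves the Hodge structures, then $X$ and $Y$ are birational. If it also takes some ample class to an ample class, then it is induced by an isomorphism.
\end{theorem}

\begin{corollary}\label{cor:torelli}
Among complex hyper-K\"ahler varieties of type $M$, the Hodge lattice $H_X$ determines the birational class of $X$ up to finitely many possibilities. For $h$ ample, $(H_X,h)$ determines the isomorphism class of $(X,h)$ up to finitely many possibilities.
\end{corollary}

\begin{proof}
Fix $X_0$, and consider varieties $X$ with a Hodge isometry $\eta_X\colon H_{X_0}\to H_X$, which matches the ample classes in the second case. Choose parallel transport operators $\tau_X\colon H_{X_0}\to H_X$. The elements $\tau_X^{-1}\eta_X$ lie in finitely many right cosets of the monodromy group. If $X$ and $Y$ give the same coset, then $\eta_Y\eta_X^{-1}$ is a parallel transport operator, and Theorem \ref{thm:torelli} applies.
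\end{proof}

\section{Two finiteness lemmas for lattices}\label{sec:lattices}

We use the theorem of Borel and Harish-Chandra \cite[Theorem 6.9]{BHC62}: in a rational representation of a reductive $\QQ$-group $U$, a closed $U(\CC)$-orbit meets a $U(\ZZ)$-stable lattice in finitely many $U(\ZZ)$-orbits.

\begin{lemma}\label{lem:orbits}
Let $L$ be a Hodge lattice and $D$ a positive integer. Up to Hodge isometries of $L$, there are only finitely many Hodge sublattices $L'\subset L$ with $0<|\disc L'|\leq D$.
\end{lemma}

\begin{proof}
The index of $L'$ in its saturation is at most $D$, so we may assume that $L'$ is primitive. Then $L'$ is determined by the involution $s$ of $L_\QQ$ which is $1$ on $L'$ and $-1$ on $L'^\perp$. Let $\mathcal E$ be the ring of Hodge endomorphisms of $L$. The orthogonal projection of $L$ to $L'_\QQ$ lands in the dual lattice of $L'$, so $s\in\frac1{D!}\mathcal E$.

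The algebra $\mathcal E_\QQ$ is semisimple, by polarizability, and is stable under taking adjoints for the form. Its unitary group $U=\{g: g^*g=1\}$ therefore becomes over $\CC$ a product of general linear, orthogonal and symplectic groups. We have $s\in U(\QQ)$, and $U(\ZZ)$ is the group of Hodge isometries of $L$. In each factor of $U(\CC)$, an element of square $1$ is determined up to conjugacy by its trace. So the elements of square $1$ form finitely many conjugacy classes, all closed. Apply the theorem of Borel and Harish-Chandra to the conjugation action of $U$ on $\mathcal E_\QQ$ and the lattice $\frac1{D!}\mathcal E$.
\end{proof}

Now let $N$ be a lattice of signature $(1,r)$ and $B$ a positive integer. Call $z\in N$ a \emph{root} if $-B\leq q(z)<0$. The hyperplanes orthogonal to the roots are locally finite in $\mathcal P=\{x\in N_\RR:q(x)>0\}$, because $x^\perp$ is negative definite for $x\in\mathcal P$. The connected components of their complement in $\mathcal P$ are the \emph{$B$-chambers}.

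\begin{lemma}\label{lem:chambers}
There is a constant $d=d(N,B)$ such that every $B$-chamber contains a vector $h\in N$ with $q(h)\leq d$.
\end{lemma}

\begin{proof}
A chamber is an open cone and so contains a lattice vector. It is thus enough to show that $\rO(N)$ has finitely many orbits of chambers.

Let $\overline\cC$ be the closure of a chamber in $\mathcal P$. Choose $x\in\overline\cC$ so that the span of the roots orthogonal to $x$ has maximal dimension. Let $Z\subset N$ be generated by a basis of this span consisting of roots. It is negative definite, and $|\disc Z|\leq B^r$ by Hadamard's inequality. Every $y\in Z_\RR^\perp$ in the same component of $\mathcal P$ as $x$ lies in $\overline\cC$. Otherwise the last point of the segment $[x,y]$ in $\overline\cC$ would be orthogonal both to $Z$ and to a root $z$ with $(z,y)\neq0$, contradicting maximality.

By Lemma \ref{lem:orbits} for the trivial Hodge structure, the sublattices $Z$ fall into finitely many $\rO(N)$-orbits. For a representative $Z$ of each, fix $y_Z\in Z_\RR^\perp\cap\mathcal P$. Every chamber is then equivalent to one whose closure contains some $\pm y_Z$. By local finiteness there are only finitely many of these.
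\end{proof}

\section{An unpolarized Kuga--Satake construction and its descent}\label{sec:KS}

\subsection{The construction}
We first fix data depending only on $M$. Let $(\Lambda,q)$ be its Beauville--Bogomolov lattice, and put
\[
\Lambda^-=(\Lambda,-q),\qquad V=\Lambda\oplus\Lambda^-,\qquad C=\Cl(V),
\]
where $v^2=q(v)$ in the Clifford algebra. The space $V_\QQ$ is a sum of $b$ hyperbolic planes, so $C_\QQ$ is the algebra of rational matrices of size $2^b$. Choose a $C$-stable full $\ZZ$-submodule $W$ of finite type in its simple module. Then
\[
V\subset C\subset\End(W),
\]
and the second inclusion has finite index. Fix a positive multiple $m$ of $3$ such that
\begin{equation}\label{eq:m}
\tfrac m3\End(W)\subset C .
\end{equation}

Let $X$ be a hyper-K\"ahler variety over a subfield of $\CC$, with $X_\CC$ of type $M$. Identify $\Lambda$ with $H_X$ by an isometry. Extend the Hodge structure and the action $\rho$ to $V$ and $\widehat V$ by making them trivial on $\Lambda^-$. Choose orthonormal $e_1,e_2\in V_\RR$ such that $\omega=e_1+ie_2$ spans $V^{-1,1}$. The element $J=e_1e_2\in C_\RR$ has square $-1$, so it makes
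\[
A_X\coloneqq W_\RR/W
\]
a complex torus of dimension $2^{b-1}$. We have $J\omega=i\omega=-\omega J$, and $J$ commutes with $V^{0,0}$. Hence $V\subset\End(W)=\End\rH_1(A_X,\ZZ)$ is a sub-Hodge structure. In particular, $\Lambda^-$ consists of endomorphisms of $A_X$.

The torus $A_X$ is an abelian variety. Indeed, let $P\subset H_{X,\QQ}$ be the orthogonal complement of an ample class. Then $J\in\Cl^+(P)_\RR$, and $W_\QQ$ is a quotient of a free $\Cl^+(P)$-module. Left multiplication by $J$ defines a polarizable Hodge structure on $\Cl^+(P)$, by Kuga and Satake \cite{KS67}; see also \cite[Chapter 4]{Huy16}. So $W_\QQ$ is polarizable.

\begin{proposition}\label{prop:fibers}
The isomorphism class of the complex abelian variety $A_X$ determines the Hodge lattice $H_X$ up to finitely many possibilities.
\end{proposition}

\begin{proof}
The form $(x,y)\mapsto\tr(xy)$ makes $\End\rH_1(A_X,\ZZ)$ a Hodge lattice which depends only on $A_X$. For $v,w\in V$ we have $vw+wv=2(v,w)$, so $\tr(vw)=2^b(v,w)$. Thus $(H_X,2^bq)$ is a Hodge sublattice of discriminant $2^{b^2}\disc\Lambda$. Apply Lemma \ref{lem:orbits}.
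\end{proof}

\subsection{Descent}

\begin{proposition}\label{prop:descent}
Suppose that $X$ is defined over a finitely generated field $K\subset\CC$ and that $G_K$ acts trivially on $H_X/mH_X$. Then $A_X$ has a model over $K$ for which each $\sigma\in G_K$ acts on the Tate module $\widehat W$ by an operator $g_\sigma$ with
\begin{equation}\label{eq:star}
g_\sigma\,v\,g_\sigma^{-1}=\rho_\sigma(v)\quad\text{for all }v\in\widehat V,
\qquad g_\sigma\equiv1\pmod 3 .
\end{equation}
\end{proposition}

\begin{proof}
Write $A=A_X$. For $\sigma\in\Aut(\CC/K)$, put $W_\sigma=\rH_1({}^\sigma\!A,\ZZ)$, and let $t_\sigma\colon\widehat W\to\widehat W_\sigma$ be the isomorphism obtained by applying $\sigma$ to torsion points. We claim that there is exactly one isomorphism of abelian varieties $\phi_\sigma\colon A\to{}^\sigma\!A$ for which $g_\sigma\coloneqq\phi_\sigma^{-1}t_\sigma$ satisfies \eqref{eq:star}.

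\emph{Step 1: uniqueness.} Two such isomorphisms differ by an automorphism of $W$ commuting with $V$. Since $V$ generates $\End(W_\QQ)$, this automorphism is $\pm1$. It is $1$ modulo $3$, hence $1$.

\emph{Step 2: existence up to isogeny.} The formula
\[
u_\sigma(v)=t_\sigma\,\rho_\sigma^{-1}(v)\,t_\sigma^{-1}
\]
defines a morphism of rational Hodge structures $u_\sigma\colon V_\QQ\to\End(W_{\sigma,\QQ})$. On $H_X$ this is Theorem \ref{thm:AH}(i), as ${}^\sigma\!X_\CC=X_\CC$. On $\Lambda^-$ it holds because $u_\sigma(v)$ is the endomorphism ${}^\sigma v$ of ${}^\sigma\!A$.

Since $\rho_\sigma$ is an isometry, $u_\sigma(v)^2=q(v)$. So $W_{\sigma,\QQ}$ is a $C_\QQ$-module of dimension $2^b$, necessarily the simple one. By Schur's lemma, the maps $\phi\colon W_\QQ\to W_{\sigma,\QQ}$ with $\phi v=u_\sigma(v)\phi$ for all $v\in V$ form a line, spanned by an isomorphism $\phi$. This line is the kernel of the morphism of Hodge structures
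\[
\Hom(W,W_\sigma)_\QQ\to\Hom(V\otimes W,W_\sigma)_\QQ,\qquad
\psi\mapsto\bigl(v\otimes w\mapsto \psi(vw)-u_\sigma(v)\psi(w)\bigr).
\]
It is therefore a Hodge structure of rank one and weight zero, hence of type $(0,0)$. Thus $\phi$ is an isomorphism of rational Hodge structures. The operator $g=\phi^{-1}t_\sigma\in\GL(W\otimes\Af)$ satisfies $gvg^{-1}=\rho_\sigma(v)$.

\emph{Step 3: choice of the scalar.} Conjugation by $g$ preserves $\widehat V$ and is trivial on $\widehat V/m$. So it preserves $\widehat C$ and is trivial on $\widehat C/m$. For $a\in\End(\widehat W)$, apply this to the element $\frac m3a$, which lies in $\widehat C$ by \eqref{eq:m}. We obtain
\begin{equation}\label{eq:mod3}
gag^{-1}-a\in3\widehat C\subset3\End(\widehat W),
\end{equation}
and likewise for $g^{-1}$. Hence $g$ normalizes $\End(\widehat W)$. The subgroup $\phi^{-1}(W_\sigma)=W_\QQ\cap g\widehat W$ is therefore stable under $\End(W)$, so it is a rational multiple of $W$. After rescaling $\phi$ we have $\phi(W)=W_\sigma$, that is, $\phi$ is an isomorphism $A\to{}^\sigma\!A$ and $g\in\GL(\widehat W)$. By \eqref{eq:mod3}, the reduction of $g$ modulo $3$ is central, so it is $\pm1$. Replacing $\phi$ by $-\phi$ if necessary proves the claim.

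\emph{Step 4: descent.} The isomorphism ${}^\sigma\phi_\tau\circ\phi_\sigma\colon A\to{}^{\sigma\tau}\!A$ gives the operator $g_\sigma g_\tau$, which satisfies \eqref{eq:star} for $\sigma\tau$. By uniqueness, $\phi_{\sigma\tau}={}^\sigma\phi_\tau\circ\phi_\sigma$. Weil's descent theorem \cite[Theorem 1.1]{Mil99} says that such a system comes from a model over $K$, provided that its restriction to $\Aut(\CC/E)$ comes from a model over $E$ for some finitely generated extension $E\subset\CC$ of $K$.

Take any model of $A$ over such an $E$. Enlarge $E$ so that the endomorphisms and the $3$-torsion points of $A$ are defined over $E$, and so that $\widehat H_X\to\End(\widehat W)$ is $G_E$-equivariant (Theorem \ref{thm:AH}(ii)). For $\sigma\in\Aut(\CC/E)$, the identification of $A$ with ${}^\sigma\!A$ given by this model satisfies \eqref{eq:star}, so it equals $\phi_\sigma$. Thus $A$ descends to $K$, together with its origin, and the Galois action on the Tate module is given by the $g_\sigma$.
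\end{proof}

\begin{corollary}\label{cor:good}
This model has good reduction at every discrete valuation of $K$, of residue characteristic different from $3$, at which $H_X\otimes\ZZ_3$ is unramified.
\end{corollary}

\begin{proof}
Let $\sigma$ lie in an inertia group. By \eqref{eq:star}, its action on $W\otimes\ZZ_3$ commutes with $V$, so it is a scalar $\lambda\in1+3\ZZ_3$. The Weil pairing shows that $\lambda^2$ is the value of the $3$-adic cyclotomic character at $\sigma$, which is $1$. Hence $\lambda=1$. The $3$-adic Tate module is thus unramified, and the N\'eron--Ogg--Shafarevich criterion \cite[\S7.4, Theorem 5]{BLR90} gives good reduction.
\end{proof}

\section{Finiteness of twists}\label{sec:twists}

\begin{lemma}\label{lem:inertia}
Let $K$ be a complete discretely valued field of characteristic zero. Let $\mathcal X$ and $\mathcal Y$ be smooth proper algebraic spaces over $\mathcal O_K$ with hyper-K\"ahler generic fibers $X$ and $Y$. Let $f\colon X_{\bar K}\dashrightarrow Y_{\bar K}$ be birational, and let $\sigma$ lie in the inertia group of $K$. If $c=f^{-1}\circ{}^\sigma\!f$ has finite order $r$ and $r$ is invertible in $\mathcal O_K$, then $c=1$.
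\end{lemma}

\begin{proof}
Choose a finite Galois extension $E/K$ over which $f$ is defined, with uniformizer $\pi$, and base change both models to $\mathcal O_E$. The special fiber of $\mathcal X$ is smooth and connected, hence integral. Its generic point $\xi_X$ has a neighborhood which is a scheme \cite[Tag 0ADD]{Stacks}. The local ring at $\xi_X$ is a discrete valuation ring $\cV_X$ of the function field $E(X)$, with uniformizer $\pi$. The divisor on $\mathcal X$ of a volume form of $X_E$ is a multiple of the special fiber. Scaling by a power of $\pi$ therefore gives a generator $\omega_X$ of the relative canonical sheaf. Define $\xi_Y$, $\cV_Y$ and $\omega_Y$ in the same way.

We first show that $f^*\cV_Y=\cV_X$. Write $f^*\omega_Y=\lambda\omega_X$ with $\lambda\in E^\times$. By the valuative criterion of properness \cite[Tag 0A40]{Stacks}, $f$ extends to a morphism $U\to\mathcal Y$ on a neighborhood $U$ of $\xi_X$. So $\lambda\in\mathcal O_E$. The same argument for $f^{-1}$ shows that $\lambda$ is a unit. Hence $U\to\mathcal Y$ is \'etale, and it sends $\xi_X$ to $\xi_Y$. Then $\cV_X$ dominates $f^*\cV_Y$. Both are valuation rings of $E(X)$, so they are equal.

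The semilinear action of $\sigma$ on $\mathcal X$ and $\mathcal Y$ is trivial on the special fibers. So $f$ and ${}^\sigma\!f$ both identify $\cV_Y$ with $\cV_X$, and they induce the same map of residue fields. Thus $c^*$ preserves $\cV_X$, acts trivially on its residue field, and fixes $\pi$. It follows that $c^*x/x\equiv1\pmod\pi$ for all $x\in E(X)^\times$. If $x=c^*a-a$ were nonzero for some $a\in E(X)$, a telescoping sum would give
\[
0=\sum_{i=0}^{r-1}\frac{(c^*)^ix}{x}\equiv r\pmod\pi,
\]
a contradiction.
\end{proof}

\begin{proposition}\label{prop:twists}
Fix $X\in\Shaf^{\ess}_M(F,R)$ and an ample class $h\in N_X$. Consider the $Y\in\Shaf^{\ess}_M(F,R)$ that admit a birational map $f\colon X_{\bar F}\dashrightarrow Y_{\bar F}$ with $f_*h\in N_Y$. They fall into finitely many $F$-birational classes. Those for which $f$ can be chosen to be an isomorphism fall into finitely many $F$-isomorphism classes.
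\end{proposition}

\begin{proof}
For $\sigma\in G_F$, the map $c_f(\sigma)=f^{-1}\circ{}^\sigma\!f$ fixes $h$. By Section \ref{subsec:bir} it lies in the finite group $\mathcal G=\Aut(X_{\bar F},h)$. So $f$ has at most $|\mathcal G|$ conjugates, and its field of definition has degree at most $|\mathcal G|$ over $F$.

This field is unramified at every height one prime $\mathfrak p$ of $R[1/|\mathcal G|]$. Indeed, over a common finite unramified extension $K$ of $F_{\mathfrak p}$, the varieties $X$ and $Y$ become birational to hyper-K\"ahler varieties with smooth proper models. Passing to these changes neither the inertia group nor the order of $c_f(\sigma)$ for $\sigma\in G_K$. So Lemma \ref{lem:inertia} shows that every inertia group at $\mathfrak p$ fixes $f$.

By Theorem \ref{thm:arith}(i), all the maps $f$ are defined over one finite Galois extension $E/F$. Each $c_f$ is then one of the finitely many maps $\Gal(E/F)\to\mathcal G$. If $c_f=c_{f'}$, then $f'\circ f^{-1}$ is Galois invariant, hence defined over $F$. This proves both assertions.
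\end{proof}

\section{Finiteness of the Shafarevich sets}\label{sec:proof}

\subsection{Reduction to one complex embedding}
Let $k$ be the algebraic closure of $\QQ$ in $F$, a number field. A hyper-K\"ahler variety over $F$ spreads out to a family over a geometrically connected $k$-variety. So its deformation type with respect to an embedding $F\hookrightarrow\CC$ depends only on the restriction of the embedding to $k$. Finitely many embeddings therefore account for all of $\Shaf^{\ess}_M(F,R)$. We fix one, and it suffices to prove the theorem for
\[
\cS=\{X\in\Shaf^{\ess}_M(F,R) : X_\CC\text{ is of type }M\}.
\]
Localizing $R$ only enlarges $\cS$, so we assume that $m$ is invertible in $R$.

\subsection{Finiteness of Hodge lattices}

\begin{theorem}\label{thm:hodge}
The lattices $H_X$, for $X\in\cS$, fall into finitely many Hodge isometry classes.
\end{theorem}

\begin{proof}
The Galois module $H_X/mH_X$ is split by an extension of $F$ of degree at most $|\GL_b(\ZZ/m)|$ which is unramified at all height one primes of $R$ (Section \ref{subsec:bir}). By Theorem \ref{thm:arith}(i), one finite extension $K\subset\CC$ of $F$ splits these modules for all $X\in\cS$. By Proposition \ref{prop:descent} and Corollary \ref{cor:good}, each $A_X$ has a model over $K$ with good reduction at all height one primes of the normalization of $R$ in $K$. By Theorem \ref{thm:arith}(ii) there are finitely many $A_X$ up to isomorphism. Now apply Proposition \ref{prop:fibers}.
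\end{proof}

\subsection{Polarizations of bounded degree}
Put $\cS'=\cS$ if $b\geq5$, and $\cS'=\{X\in\cS:\rk N_X=1\}$ if $b=4$.

\begin{proposition}\label{prop:degree}
There is a constant $d$ such that every $X\in\cS'$ has an ample class $h_X\in N_X$ with $q(h_X)\leq d$.
\end{proposition}

\begin{proof}
The image of $G_F$ in $\GL(\NS_X)$ is finite, so it injects modulo $3$ and its order divides $e=|\GL_b(\ZZ/3)|$. Averaging over it gives the orthogonal projection $p\colon\NS_{X,\QQ}\to N_{X,\QQ}$. Hence $e\,p(\NS_X)\subset N_X$ and $e\,\NS_X\subset N_X\oplus N_X^\perp$. Therefore $|\disc N_X|\leq e^{2b}|\disc\NS_X|$. By Theorem \ref{thm:hodge} and Lemma \ref{lem:orbits}, the lattices $N_X$ fall into finitely many isometry classes. If $\rk N_X=1$, take for $h_X$ the ample generator.

Suppose that $b\geq5$, and let $B$ and $\mathcal W$ be as in Theorem \ref{thm:walls}, with $B$ an integer. For $z\in\mathcal W$ put $z'=e\,p(z)\in N_X$. The classes $z$ and $z'$ have the same orthogonal in $N_{X,\RR}$, and $z'\neq0$ because $N_X$ contains an ample class. Since $N_X^\perp\subset\NS_X$ is negative definite, $q(z')\geq e^2q(z)\geq-e^2B$. If $q(z')\geq0$, then no vector of positive square is orthogonal to $z'$. So in all cases $z^\perp$ meets no $e^2B$-chamber of $N_X$.

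The ample cone meets $N_{X,\RR}$ in a nonempty open set. It therefore meets one of these chambers, and by Theorem \ref{thm:walls} it contains that chamber. Lemma \ref{lem:chambers} provides $h_X$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
By Theorem \ref{thm:hodge}, Proposition \ref{prop:degree}, and Lemma \ref{lem:orbits} applied to $\ZZ h_X\subset H_X$, the pairs $(H_X,h_X)$ with $X\in\cS'$ fall into finitely many Hodge isometry classes. By Corollary \ref{cor:torelli}, the pairs $(X,h_X)$ fall into finitely many isomorphism classes over $\CC$. The same holds over $\bar F$, since an isomorphism or birational map over $\CC$ can be spread out and specialized to one over $\bar F$. By Proposition \ref{prop:twists}, $\cS'$ is finite. This settles the case $b\geq5$.

Let $b=4$. For $Y\in\cS\smallsetminus\cS'$ we have $2\leq\rk N_Y\leq\rk\NS_Y\leq2$, so $N_Y=\NS_Y$. The condition $f_*h\in N_Y$ of Proposition \ref{prop:twists} is thus automatic. By Theorem \ref{thm:hodge} and Corollary \ref{cor:torelli}, the members of $\cS\smallsetminus\cS'$ fall into finitely many $\bar F$-birational classes. By Proposition \ref{prop:twists}, they fall into finitely many $F$-birational classes. \qed

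\end{document}
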